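# The Capacity of Ultra-Dense Downlink Networks with LOS Propagation and Elevated Base Stations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic Shannon capacity per unit area of a dense cellular downlink with base stations (BSs) at height $h$, pathloss exponent $\alpha>2$, and Rician factor $K$. The BSs have one antenna and share no data, and the diffuse fading of the interfering links is unknown. With conventional transmission, the area spectral efficiency is known to saturate at $(\alpha-2)/(2\pi h^2)$ nats/s/Hz/m², whatever the value of $K$. We prove that the capacity is $(1+o(1))K$ times this value as $K\to\infty$, and that it is reached with bandwidth and node densities polynomial in $K$. The converse covers every code, deployment, power control policy, and BS association. The achievability proof aligns the line-of-sight (LOS) interference in time, using the exact propagation delays and a schedule built from algebraic integers. With pure LOS propagation, the same schedule makes the spectral efficiency grow as a power of the bandwidth, so that the inverse-square law in the BS height fails.

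## I. Introduction

Densification has long been the main source of throughput in cellular systems, and locating its limit is a central question for ultra-dense networks [1]. Atzeni, Arnau, and Kountouris [2] studied two features of such networks: the BSs stand above the user equipments (UEs), and short links are in LOS. They found that the maximum area spectral efficiency (ASE) is proportional to $1/h^2$, that further densification causes outage almost everywhere, and that the LOS fading distribution matters little. Related conclusions appear in [3], [4]. AlAmmouri, Andrews, and Baccelli [5] then proved that, with rate adaptation, the ASE converges to a plateau that does not depend on the fading distribution. For elevated BSs the plateau is
$$
A\triangleq\frac{\alpha-2}{2\pi h^2}\quad\text{nats/s/Hz/m}^2. \tag{1}
$$
Optimizing the density of active BSs also leads to a constant [6]. These results evaluate particular transmission strategies, and they leave the capacity of the network undetermined.

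The known ways past the plateau use growing antenna arrays [7], joint transmission [8] (which has limits of its own [9]), or interference alignment. Ergodic alignment needs global instantaneous channel knowledge and a delay exponential in the squared number of links [10]. The closest work to ours is that of Grokop, Tse, and Yates [11], who align LOS interference through propagation delays. For $U$ links with independent random delays, their scheme uses a bandwidth of order $(2U(U-1))^{U(U-1)}$. Delay alignment is also studied at low power in [12] and for special geometries in [13].

### A. Contributions

This paper gives the combined effect of LOS fading and BS height on the capacity.

- We prove that the capacity per unit area is asymptotically $KA$ (Theorem 1). The Rician factor, which has no effect on the plateau, multiplies the capacity.
- We give an upper bound for arbitrary codes and deployments that is valid for every finite $K$ (Theorem 2). It rests on a sharp inequality for the pathloss of elevated BSs.
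- We attain this bound in Poisson networks with polynomial bandwidth, closest BS association, and receivers that apply a fixed linear filter (Theorem 3). The scheme also meets any fixed threshold on the signal-to-interference-plus-noise ratio (SINR), which is the criterion used in [2].

The schedule adapts the trace and norm argument that Pohoata [14], building on [15], used for the minimal distance problem for points and lines. That argument treats a parabola, whereas propagation delays lead to a hyperboloid.

Section II describes the model and Section III states the capacity. Sections IV and V give the upper and lower bounds. Section VI discusses their scope, and Section VII concludes. The main proofs are in the appendices.

## II. System Model

### A. Network Model

The horizontal positions of the BSs and UEs form independent Poisson point processes with densities $\lambda$ and $\lambda_{\mathrm u}$. Every node has one antenna. The BSs are at height $h>0$ and the UEs are on the ground. For a BS at $x\in\mathbb R^2$ and a UE at $y\in\mathbb R^2$, let
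$$
d(x,y)\triangleq\sqrt{h^2+\|x-y\|^2},\qquad \ell(x,y)\triangleq d(x,y)^{-\alpha},\qquad \alpha>2 .
$$
Note that $\int_{\mathbb R^2}\ell(x,y)\,\mathrm dx=h^{-\alpha}/A$. The node positions are known throughout the network.

### B. Channel Model

The band consists of $n$ subcarriers $f_k=f_0+k\Delta$ and has width $W=n\Delta$. In each symbol, the UE at $y$ receives $Y_y[k]=\sum_xH_{yx}[k]X_x[k]+Z_y[k]$, where
$$
H_{yx}[k]=\sqrt{\ell(x,y)}\left(\sqrt{\frac{K}{K+1}}\,e^{-\mathrm i2\pi f_kd(x,y)/c}+\frac{g_{yx}[k]}{\sqrt{K+1}}\right). \tag{2}
$$
Here $c$ is the speed of light. The variables $g_{yx}[k]\sim\mathcal{CN}(0,1)$ and $Z_y[k]\sim\mathcal{CN}(0,\sigma^2)$ are independent across nodes, subcarriers, and symbols. We call the two terms in (2) *specular* and *diffuse*. Pure LOS propagation is the case $K=\infty$.

On each subcarrier, (2) is the Rician LOS channel that [2] approximates by Nakagami-$m$ fading, with $m\sim K/2$. We retain the phase of the direct path, which plays no role in a single-subcarrier analysis. Non-line-of-sight (NLOS) links are added in Corollary 2.

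Each BS has average power at most $P$ per subcarrier use. We write
$$
\mathrm{SNR}\triangleq Ph^{-\alpha}/\sigma^2,\qquad N\triangleq hW/c ,
$$
so that $N$ is the BS height measured in resolvable path lengths.

### C. Coding and BS Association

Each UE has an independent message and is associated with at most one BS. The association may be any function of the node positions. A BS encodes only the messages of its own UEs. It does not know the diffuse coefficients and receives no feedback. A UE may know the diffuse coefficients of its serving link, but not those of the other links.

Restrict the network to $\Omega_L\triangleq[0,L]^2$. Let $C_L$ be its sum capacity given the positions, in nats per subcarrier use, maximized over associations. The *area capacity* $\mathcal C$ denotes either the upper or the lower limit of $\mathbb E[C_L]/L^2$ as $L\to\infty$. All our bounds hold for both. Logarithms are natural.

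## III. Area Capacity

Fix $\varepsilon>0$ and put $b\triangleq(2\alpha-1)/(\alpha-2)$. For a target gain $\kappa$, consider the conditions
$$
N\ge\kappa^{b+\varepsilon},\qquad \frac{c}{h\Delta}\ge\kappa^{\frac1{\alpha-2}+\varepsilon},\qquad \min(\lambda,\lambda_{\mathrm u})h^2\ge\kappa^{2b+\varepsilon},\qquad \mathrm{SNR}\ge1. \tag{3}
$$

**Theorem 1.** Let $K\to\infty$. Assume that (3) holds with $\kappa=K$ and that $\log(\lambda h^2)+\log\mathrm{SNR}=o(K)$. Then
$$
\mathcal C=(1+o(1))\,\frac{(\alpha-2)K}{2\pi h^2}.
$$

*Proof:* The upper bound is Theorem 2, in which $\Lambda=o(K)$. The lower bound is Theorem 3(a). ∎

**Remark 1.** The plateau $A$ is the peak gain of one link divided by the total gain integrated over the plane. The capacity is asymptotically the same ratio with only the diffuse gain in the denominator. The specular interference, which carries almost all the power, has no first-order cost.

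## IV. The Effect of Diffuse Fading

Diffuse interference acts as noise whose level is proportional to the total received power. The rate of a BS is therefore governed by its share of that power. The next lemma bounds the sum of these shares, even when each BS has a UE at its most favorable location.

**Lemma 1.** There are numbers $\Theta_L$, depending only on $L$, $h$, and $\alpha$, with $\Theta_L/L^2\to A$ and the following property. For every finite set of points $x\in\Omega_L$ with powers $p_x\ge0$, not all zero,
$$
\sum_x\ \max_{y\in\Omega_L}\ \frac{p_x\,\ell(x,y)}{\sum_{x'}p_{x'}\,\ell(x',y)}\le\Theta_L .
$$

*Proof:* See Appendix A-1. ∎

**Remark 2.** A fine grid with equal powers shows that the constant $A$ is optimal. If $y=x$ is imposed in each term, the sum is the diversity of order zero studied by Leinster and Meckes [16]. The maximum over $y$ is what allows arbitrary BS association.

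**Theorem 2.** For every $K\in[0,\infty)$ and every choice of subcarriers,
$$
\mathcal C\le A\left(\sqrt{K+1}+\sqrt\Lambda\right)^2,\qquad \Lambda\triangleq1+\log(1+\mathrm{SNR})+2\log(1+\lambda/A).
$$
The bound holds for any UE positions and for any BS deployment with at most $(\lambda+o(1))L^2$ BSs in $\Omega_L$ on average.

*Proof:* See Appendix A-2. ∎

## V. The Effect of LOS Delays

### A. A Collision-Free Schedule

Choose units in which $h=c=1$. Suppose that BSs stand at a set of sites, that each has a UE directly below it, and that all of them emit short pulses at a common set of times $\mathcal T$. The UE at site $z$ listens for its pulse $t$ at time $t+1$. Pulse $t'$ from site $z'$ reaches it at time $t'+\sqrt{1+\|z-z'\|^2}$. We need many sites and times for which these two instants are never close.

**Lemma 2.** Let $F$ be a totally real number field of degree $\nu\ge4$. There is $c_1=c_1(F)>0$ with the following property. For all $R_0\ge1$ and $Q\ge R_0/c_1$, there are $R\in[R_0,2R_0]$ and finite sets $\mathcal B,\mathcal T\subset[0,R)$ such that:

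(a) every interval $I\subset[0,R)$ with $|I|\ge R/(c_1Q)$ contains at least $c_1Q|I|/R$ points of $\mathcal B$;

(b) $|\mathcal T|\ge c_1Q^{1-2/(\nu-1)}$;

(c) for any two distinct pairs $(z,t),(z',t')\in\mathcal B^2\times\mathcal T$,
$$
\left|t+1-t'-\sqrt{1+\|z-z'\|^2}\right|\ge\delta\triangleq c_1R/Q^2 .
$$

*Proof:* See Appendix B-1. ∎

**Remark 3.** For large $\nu$, the schedule delivers nearly $Q^3$ pulses in about $Q^2$ slots of length $\delta$. Each UE hears nearly $Q$ interfering pulses in an average slot, and none at the instants when it listens.

### B. Impact on SINR and ASE

A *stream* is the sequence of data symbols carried by one pulse of one BS in successive multicarrier symbols. Its SINR is the specular signal power at the output of the receive filter, divided by the fading-averaged power of everything else.

**Theorem 3.** Fix $\alpha>2$ and $\varepsilon>0$. Let $\kappa\to\infty$, with $\kappa\le K\le\infty$, and assume (3). The following hold with closest BS association and without any knowledge of the diffuse coefficients.

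(a) $\mathcal C\ge(1-o(1))\,\kappa A$.

(b) For any fixed threshold $\theta>0$, one can schedule $(1-o(1))\kappa A/\theta$ streams per unit area and per subcarrier use so that a fraction $1-o(1)$ of them have SINR at least $\theta$. The resulting ASE is
$$
(1-o(1))\,\kappa A\,\frac{\log(1+\theta)}{\theta}.
$$

*Proof:* See Appendix B-2. ∎

**Remark 4.** The BSs need common timing but no common carrier phase. The scheme activates UEs that lie close to the sites. Its analysis applies to every translate of the sites, so time sharing over translates removes any preference for particular UE locations.

**Corollary 1.** Let $K=\infty$ and $N\to\infty$. If $\mathrm{SNR}\ge1$, $c/(h\Delta)\ge N$, and $\min(\lambda,\lambda_{\mathrm u})\ge(W/c)^2$, then
$$
\mathcal C\ge\frac1{h^2}\left(\frac{hW}{c}\right)^{\frac{\alpha-2}{2\alpha-1}-o(1)} .
$$

*Proof:* Conditions (3) hold with $\kappa=N^{1/(b+\varepsilon)}$, for every $\varepsilon>0$. ∎

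The scheme also applies to the dual-slope model of [2], with distances in meters. There, a link of horizontal length $r$ is in LOS with probability $p_{\mathrm{LOS}}(r)$, and otherwise has Rayleigh fading with mean power $d^{-\alpha_{\mathrm{NLOS}}}$.

**Corollary 2.** Let the LOS links follow (2), let the link states be fixed in time, and let $\alpha_{\mathrm{NLOS}}>\alpha$. Theorem 3 remains true if $\kappa\le\min(K,h^{\alpha_{\mathrm{NLOS}}-\alpha})$ and $p_{\mathrm{LOS}}(r)\to1$ uniformly for $r\le h\kappa^{-b}$.

*Proof:* Appendix B-2 uses three facts about the link powers: every specular power is at most $\ell$, every diffuse power is at most $\ell/\kappa$, and the serving links are in LOS. The first two hold because $d\ge h$. The serving links have horizontal length below $h\kappa^{-b}$, so switching off those in NLOS removes a vanishing fraction of the streams. ∎

## VI. Discussion

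For $\alpha=4$, the capacity is asymptotically $K/(\pi h^2)$, and it is reached once $N\ge K^{7/2+\varepsilon}$ and both densities exceed $K^{7+\varepsilon}/h^2$. With pure LOS propagation and fixed bandwidth, the ASE of a sufficiently dense network with fine subcarrier spacing is at least $h^{-12/7-o(1)}$ as $h\to\infty$.

The lower bounds are asymptotic. Their constants depend on the number field and the required densities are high, so we do not claim a gain at present-day parameters. Unlike [11], we select the links to be served, and our result does not settle the bandwidth needed for a prescribed set of links with random delays.

The upper bound uses the assumptions of Section II-C and the independence of the diffuse fading across subcarrier uses. It does not cover joint transmission, or UEs that learn the diffuse coefficients of the interfering links.

## VII. Conclusions

For strongly Rician links and polynomial bandwidth and densities, the capacity of the dense downlink with elevated BSs is asymptotically $K$ times the densification plateau. The limit is set by the diffuse part of the interference, since the specular part can be aligned by timing. The main remaining questions are the smallest admissible bandwidth exponent in (3) and the capacity when the diffuse fading varies slowly.

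## Appendix A: The Effect of Diffuse Fading

### 1. Proof of Lemma 1

By scaling, take $h=1$. Put $a\triangleq\alpha/2$ and $\phi_v(z)\triangleq(\pi v)^{-1}e^{-\|z\|^2/v}$, so that $\phi_v*\phi_{v'}=\phi_{v+v'}$. The pathloss is a mixture of Gaussians:
$$
\ell(x,y)=\frac{\pi}{\Gamma(a)}\int_0^\infty s^{a-2}e^{-s}\phi_{1/s}(x-y)\,\mathrm ds. \tag{4}
$$
Fix $B>0$, and let $S_v$ be the square $\Omega_L$ enlarged by $B\sqrt v$ on each side. Define
$$
U_v(z)\triangleq\sum_xp_x\phi_v(x-z),\qquad E_v(x)\triangleq\int_{S_v}\frac{\phi_v(x-z)}{U_v(z)}\,\mathrm dz .
$$
Then
$$
\sum_xp_xE_v(x)=(L+2B\sqrt v)^2. \tag{5}
$$

Let $x,y\in\Omega_L$ and $r=\|x-y\|$. Since $U_{v+v'}=\phi_{v'}*U_v$, the Cauchy–Schwarz inequality gives
$$
U_{v+v'}(y)\,E_v(x)\ge\left(\int_{S_v}\sqrt{\phi_v(x-z)\phi_{v'}(y-z)}\,\mathrm dz\right)^2 .
$$
The integrand equals
$$
\frac{2\sqrt{vv'}}{v+v'}\,e^{-r^2/(2(v+v'))}\,\phi_{v''}(z-z_0),
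$$
where $v''=2vv'/(v+v')\le2v$ and $z_0$ lies on the segment from $x$ to $y$. The square $S_v$ contains the disk of radius $B\sqrt v$ around $z_0$. With $\chi\triangleq(1-e^{-B^2/2})^2$, it follows that
$$
U_{v+v'}(y)\,E_v(x)\ge\chi\,\frac{4vv'}{(v+v')^2}\,e^{-r^2/(v+v')}. \tag{6}
$$

Put $\varrho\triangleq1+r^2$. For each $s>0$, choose $v=1/(2s\varrho)$ and $v'=1/s-v$. Then $4vv'/(v+v')^2\ge1/\varrho$. Insert (6) into (4) and substitute $u=s\varrho$:
$$
\sum_{x'}p_{x'}\ell(x',y)\ge\frac{\chi\pi}{\Gamma(a)}\,\varrho^{-a}\int_0^\infty\frac{u^{a-2}e^{-u}}{E_{1/(2u)}(x)}\,\mathrm du=\frac{\chi}{A}\,\ell(x,y)\,\mathbb E\left[\frac1{E_V(x)}\right].
$$
Here $1/(2V)$ has the Gamma distribution with shape $a-1$ and unit scale, and we used $A=(a-1)/\pi$. The last expectation does not depend on $y$.

Let $\pi_L\triangleq\mathbb P[V\le L]$. By Cauchy–Schwarz again,
$$
\mathbb E\left[\frac1{E_V(x)}\right]\ge\frac{\pi_L^2}{\mathbb E\left[E_V(x)\mathbf 1\{V\le L\}\right]} .
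$$
Hence the term of $x$ in the lemma is at most $A\,p_x\,\mathbb E[E_V(x)\mathbf 1\{V\le L\}]/(\chi\pi_L^2)$. By (5), the sum of these terms is at most
$$
\Theta_L\triangleq\frac{A\,(L+2B\sqrt L)^2}{\chi\,\pi_L}.
$$
Taking $B=L^{1/4}$ gives $\Theta_L/L^2\to A$. ∎

### 2. Proof of Theorem 2

Fix the positions, with $n_L\ge1$ BSs in $\Omega_L$, and fix a code over $B$ subcarrier uses indexed by $\tau$. For each BS $x$, define
$$
q_{x,\tau}\triangleq\max_{y\in\Omega_L}\frac{|X_{x,\tau}|^2\ell(x,y)}{\sum_{x'}|X_{x',\tau}|^2\ell(x',y)},\qquad
V_{x,\tau}\triangleq\min_{y\in\Omega_L}\frac{\sigma^2+\frac1{K+1}\sum_{x'\ne x}|X_{x',\tau}|^2\ell(x',y)}{\ell(x,y)},
$$
with $q_{x,\tau}=0$ if all inputs vanish. Lemma 1 gives $\sum_xq_{x,\tau}\le\Theta_L$. Moreover, $V_{x,\tau}\ge P/\mathrm{SNR}$, and for any $\eta\in(0,1)$,
$$
q_{x,\tau}\le\eta\quad\Longrightarrow\quad\frac{|X_{x,\tau}|^2}{V_{x,\tau}}\le\frac{(K+1)\,q_{x,\tau}}{1-\eta}. \tag{7}
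$$

*One receiver per BS.* Reveal to the UEs of BS $x$ the codewords $X_{-x}$ of all other BSs. These are independent of the messages of $x$. Each such UE subtracts the specular interference and normalizes the pathloss and specular phase of its serving link. Given $X_{-x}$, the remaining interference and noise are Gaussian, independent over $\tau$, and of variance at least $V_{x,\tau}$. Every UE of $x$ thus sees a stochastically degraded version of
$$
Y^*_\tau=H^*_\tau X_{x,\tau}+\sqrt{V_{x,\tau}}\,Z^*_\tau ,
$$
where $Z^*_\tau\sim\mathcal{CN}(0,1)$, and $H^*_\tau$ is i.i.d. Rician with unit power and known at the receiver. By Fano's inequality and the independence of the messages, the total rate $\mathsf R_x$ of these UEs satisfies
$$
B\,\mathsf R_x-o(B)\le I(X_x;Y^*\mid H^*,X_{-x})\le\sum_\tau I(X_{x,\tau};Y^*_\tau\mid H^*_\tau,V_{x,\tau}). \tag{8}
$$

*One subcarrier use.* Let $D\triangleq\mathbf 1\{q_{x,\tau}>\eta\}$ and $\pi_{x,\tau}\triangleq\mathbb P[D=1]$. Conditioning on $D$ in the $\tau$th term of (8) costs at most the binary entropy $H_2(\pi_{x,\tau})$. Given $(H^*_\tau,V_{x,\tau},D)$, the mutual information is at most
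$$
\log\left(1+|H^*_\tau|^2\,\frac{\mathbb E\left[|X_{x,\tau}|^2\mid V_{x,\tau},D\right]}{V_{x,\tau}}\right).
$$
For $D=0$, use $\log(1+u)\le u$ and (7). For $D=1$, use $V_{x,\tau}\ge P/\mathrm{SNR}$ and Jensen's inequality. The $\tau$th term is then at most
$$
\frac{K+1}{1-\eta}\,\mathbb E[q_{x,\tau}]+H_2(\pi_{x,\tau})+\pi_{x,\tau}\log\left(1+\frac{\mathrm{SNR}\;\mathbb E|X_{x,\tau}|^2}{P\,\pi_{x,\tau}}\right). \tag{9}
$$

*Summation.* Let $S\triangleq B^{-1}\sum_{x,\tau}\pi_{x,\tau}$. Since $\sum_xq_{x,\tau}\le\Theta_L$, we have $S\le\Theta_L/\eta$. Sum (9) over $x$ and average over $\tau$. The last two terms of (9) are jointly concave in $(\pi_{x,\tau},\mathbb E|X_{x,\tau}|^2)$, and $H_2(u)\le u+u\log(1+1/u)$. By the power constraint, their contribution is at most
$$
S\left[1+\log\left(1+\frac{n_L}S\right)+\log\left(1+\frac{\mathrm{SNR}\,n_L}S\right)\right],
$$
which increases with $S$. Therefore
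$$
C_L\le\Theta_L\left[\frac{K+1}{1-\eta}+\frac{1+\log(1+\mathrm{SNR})+2\log(1+n_L/\Theta_L)}{\eta}\right].
$$
The right-hand side is concave in $n_L$. Taking expectations and letting $L\to\infty$ gives $\mathcal C\le A[(K+1)/(1-\eta)+\Lambda/\eta]$. Minimizing over $\eta$ completes the proof. ∎

## Appendix B: The Effect of LOS Delays

### 1. Proof of Lemma 2

View $F$ as a subfield of $\mathbb R$, with ring of integers $\mathcal O$. Write $\xi^{(1)}=\xi,\xi^{(2)},\dots,\xi^{(\nu)}$ for the conjugates of $\xi\in F$, all of which are real. We use three standard facts [17, Ch. I]:

- For $\xi\in\mathcal O$, the trace $\operatorname{Tr}\xi=\sum_j\xi^{(j)}$ is an integer, and $\prod_j|\xi^{(j)}|\ge1$ unless $\xi=0$.
- The vectors $(\xi^{(j)})_j$ with $\xi\in\mathcal O$ form a full lattice in $\mathbb R^\nu$.
- The vectors $(\log|u^{(j)}|)_j$, with $u$ a unit of $\mathcal O$, form a full lattice in the hyperplane of zero sum (Dirichlet's unit theorem).

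Implied constants in this proof depend only on $F$.

*Counting.* There is $c_0>0$ such that every axis-parallel box in $\mathbb R^\nu$ of volume $V\ge1/c_0$ contains at least $c_0V$ lattice points. Indeed, multiplication by a unit preserves the lattice and the volume. By Dirichlet's theorem, a suitable unit makes all sides comparable to $V^{1/\nu}$, and the claim is clear for such boxes.

In particular, we can fix $\beta\in\mathcal O$ with
$$
\beta>0,\qquad\beta^{(j)}<0\quad(j\ge2).
$$
This is the sign pattern used classically to construct arithmetic hyperbolic groups. Put $M\triangleq Q^{1/(\nu-1)}$ and
$$
\mathcal O_M\triangleq\{\xi\in\mathcal O:\ |\xi^{(j)}|\le M\text{ for all }j\ge2\}.
$$
This set is discrete in $\mathbb R$, and every real interval $J$ with $Q|J|\ge1/c_0$ contains at least $c_0Q|J|$ of its elements.

*Construction.* If $c_1$ is small enough, there is $\tau_0\in\mathcal O_M$ with $\sqrt\beta\,\tau_0\in[1/(2R_0),1/R_0]$. Set
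$$
R\triangleq\frac1{\sqrt\beta\,\tau_0},\qquad\mathcal B\triangleq R\cdot\big(\mathcal O_M\cap[0,1)\big).
$$
Then (a) holds. There are $\gtrsim Q$ elements $\tau\in\mathcal O_M$ with $0\le\sqrt\beta\,\tau<1$. For each of them, $\operatorname{Tr}(\beta\tau_0\tau)$ is an integer of size $O(M^2)$. Hence this trace is constant on a subset $\mathcal A$ of size $\gtrsim Q/M^2$. Set $\mathcal T\triangleq R\sqrt\beta\,\mathcal A$. Then (b) holds.

*Separation.* Take distinct pairs $(z,t)$ and $(z',t')$. Write
$$
t-t'=R\sqrt\beta\,\tau,\qquad z-z'=R\,(a_1,a_2),
$$
where $\tau,a_1,a_2\in\mathcal O$ are not all zero. By construction, $\beta\tau^2<1$ and $\operatorname{Tr}(\beta\tau_0\tau)=0$. Since $1=R\sqrt\beta\,\tau_0$,
$$
(1+t-t')^2-1-\|z-z'\|^2=R^2\xi,\qquad\xi\triangleq2\beta\tau_0\tau+\beta\tau^2-a_1^2-a_2^2\in\mathcal O. \tag{10}
$$
Taking traces gives
$$
\operatorname{Tr}\xi=\operatorname{Tr}(\beta\tau^2)-\operatorname{Tr}(a_1^2)-\operatorname{Tr}(a_2^2).
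$$
We have $\operatorname{Tr}(a_i^2)>0$ unless $a_i=0$. If $\tau\ne0$, then $\beta\tau^2\in(0,1)$ and all its other conjugates are negative. The product of the absolute values of all its conjugates is at least one, so some conjugate is below $-1$. Thus $\operatorname{Tr}(\beta\tau^2)<0$.

In every case $\operatorname{Tr}\xi<0$, and so $\xi\ne0$. Since $|\xi^{(j)}|\lesssim M^2$ for $j\ge2$, the product bound yields $|\xi|\gtrsim M^{-2(\nu-1)}=Q^{-2}$.

Finally, $|1+t-t'|+\sqrt{1+\|z-z'\|^2}\le5R$. By (10), the left-hand side of (c) is at least $R|\xi|/5\gtrsim R/Q^2$. ∎

### 2. Proof of Theorem 3

Take $h=c=1$, so that $W=N$. Implied constants depend only on $\alpha$ and $\varepsilon$ (and on $\theta$ in part (b)).

*Step 1: Parameters.* Put $\epsilon\triangleq\varepsilon/20$ and
$$
R_0\triangleq\kappa^{\frac1{\alpha-2}+\epsilon},\qquad Q\triangleq\kappa^{1+\frac2{\alpha-2}+5\epsilon},\qquad N_0\triangleq\kappa^{b+10\epsilon}.
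$$
Fix a totally real field of degree $\nu$ so large that $Q^{2/(\nu-1)}\le\kappa^\epsilon$. For example, take $\mathbb Q(\cos(2\pi/p_0))$ with $p_0$ a large prime. Lemma 2 provides $R$, $\mathcal B$, and $\mathcal T$, with
$$
\delta\asymp\kappa^{-b-9\epsilon},\qquad N_0\delta\asymp\kappa^\epsilon,\qquad|\mathcal T|\gtrsim Q\kappa^{-\epsilon}.
$$

*Step 2: Subcarriers.* By (3), $J\triangleq\lfloor1/(4R\Delta)\rfloor\ge1$ for large $\kappa$. Put $T\triangleq1/(J\Delta)\in[4R,8R]$ and $n_0\triangleq\lfloor N_0T\rfloor\asymp\kappa^\epsilon Q^2$. Divide the band into blocks of $Jn_0$ consecutive subcarriers, and each block into $J$ groups of the form
$$
f_k=f_*+k/T,\qquad0\le k<n_0 .
$$
The unused fraction of the band is at most $N_0/N=o(1)$. We apply the same scheme on every group.

*Step 3: Sites and nodes.* Divide $[0,R)$ into equal intervals of length $w\asymp\kappa^{-\epsilon}$. By Lemma 2(a), we can thin $\mathcal B$ so that all these intervals contain the same number $\asymp Qw/R$ of points. Tile the plane with squares of side $R$, and place a copy of $\mathcal B^2$ in each tile. These points are the *sites*. Every square of the $w$-grid contains exactly $\rho w^2$ sites, where $\rho\asymp Q^2/R^2\ge\kappa^2$. We use only the tiles contained in $\Omega_L$.

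Let $D\triangleq R\kappa^{-\epsilon/2}$. Call a site $z$ *active* if both of the following hold:

- it is at distance at least $D$ from the boundary of its tile;
- some UE $y_z$ within $\delta/16$ of $z$ has its closest BS $x_z$ within $\delta/16$ of $y_z$.

A fraction $1-o(1)$ of the sites meet the first condition. The second fails with probability at most $e^{-\pi\lambda_{\mathrm u}\delta^2/256}+e^{-\pi\lambda\delta^2/256}$, which is $o(1)$ by (3). The mean density of active sites is therefore $(1-o(1))\rho$.

Lemma 2(c) with $t=t'$ shows that sites in one tile are at least $\delta$ apart. Distinct active sites thus have distinct BSs and UEs. All other BSs stay silent.

The gradient of $\log\ell(\cdot,y)$ has norm at most $\alpha/2$. Comparing sums with integrals over the $w$-grid gives, for every active site $z$,
$$
\sum_{z'}\ell(x_{z'},y_z)\le(1+o(1))\frac\rho A,\qquad\sum_{z'\text{ in other tiles}}\ell(x_{z'},y_z)\lesssim\rho D^{2-\alpha}=o\left(\frac\rho\kappa\right), \tag{11}
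$$
where the sums run over active sites.

Define the *load* $G\triangleq\rho|\mathcal T|/n_0$. The mean number of streams per unit area and per subcarrier use is $(1-o(1))G$. Step 1 gives
$$
G\gtrsim Q\kappa^{-2\epsilon}/R^2\asymp\kappa^{1+\epsilon},
$$
while $\rho/n_0\to0$. By discarding elements of $\mathcal T$, we can therefore prescribe $G$, up to a factor $1+o(1)$, anywhere in the range $\kappa\lesssim G\le\kappa^{1+\epsilon/2}$.

*Step 4: Transmitters and receivers.* Give each tile an independent time offset, uniform on $[0,T)$, and let $\zeta_z$ be the offset of the tile containing $z$. BS $x_z$ sends
$$
X_{x_z}[k]=\sum_{t\in\mathcal T}s_{z,t}\,e^{-\mathrm i2\pi f_k(t+\zeta_z)},
$$
with independent symbols $s_{z,t}\sim\mathcal{CN}(0,P/|\mathcal T|)$. Its power is $P$ on every subcarrier. To receive stream $t$, UE $y_z$ computes
$$
\sum_k\omega_k\,e^{\mathrm i2\pi f_k(t+\zeta_z+d(x_z,y_z))}\,Y_{y_z}[k]. \tag{12}
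$$
The weights $\omega_k$ form a probability distribution on $\{0,\dots,n_0-1\}$, defined as follows. Let $p$ be a fixed integer chosen below, and put $r\triangleq\lfloor n_0\kappa^{-\epsilon/2}\rfloor$. Convolve the uniform distribution on $\{0,\dots,n_0-pr-1\}$ with $p$ copies of the uniform distribution on $\{0,\dots,r-1\}$.

With $\psi(u)\triangleq\sum_k\omega_ke^{\mathrm i2\pi ku/T}$, we have $\psi(0)=1$ and
$$
\frac1T\int_0^T|\psi(u)|^2\,\mathrm du=\sum_k\omega_k^2\le\frac1{n_0-pr}=\frac{1+o(1)}{n_0},\qquad|\psi(u)|\le\left(\frac{T}{2r\operatorname{dist}(u,T\mathbb Z)}\right)^p. \tag{13}
$$

*Step 5: The SINR.* Normalize all powers in (12) by $P/|\mathcal T|$. The specular part of stream $(z',t')$ has power at most $\ell(x_{z'},y_z)|\psi(u)|^2$, where
$$
u=t-t'+\zeta_z-\zeta_{z'}+d(x_z,y_z)-d(x_{z'},y_z).
$$
The desired stream has $u=0$ and specular power $\frac K{K+1}\ell(x_z,y_z)=1-o(1)$. The remaining terms are uncorrelated with it and with each other. They fall into three classes.

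(i) *Specular interference from the same tile.* The offsets cancel. Since $d$ is 1-Lipschitz in each argument, $u$ differs from $t+1-t'-d(z',z)$ by at most $\delta/4$. Lemma 2(c) gives $|u|\ge\delta/2$. Also $|u|\le3R$ and $T\ge4R$, so $\operatorname{dist}(u,T\mathbb Z)\ge\delta/2$. By (13),
$$
|\psi(u)|^2\le\left(\frac T{r\delta}\right)^{2p}\lesssim\kappa^{-p\epsilon}.
$$
A tile has at most $Gn_0R^2$ streams, which is bounded by a fixed power of $\kappa$. For $p$ large enough, their total power is $o(1)$.

(ii) *Specular interference from other tiles.* Here $u$ is uniform modulo $T$. By (11) and (13), the total power $I_{z,t}$, averaged over the offsets, is at most
$$
|\mathcal T|\,\frac{1+o(1)}{n_0}\;o\left(\frac\rho\kappa\right)=o\left(\frac G\kappa\right).
$$

(iii) *Diffuse terms and noise.* These include the diffuse part of the serving link. By (11), (13), and $\rho\gtrsim\kappa^2$, their power is
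$$
|\mathcal T|\sum_k\omega_k^2\left(\frac1{K+1}\sum_{z'}\ell(x_{z'},y_z)+\frac1{\mathrm{SNR}}\right)\le(1+o(1))\frac G{\kappa A}.
$$

Since $G\gtrsim\kappa$, the three bounds give
$$
\frac1{\mathrm{SINR}_{z,t}}\le(1+o(1))\left(\frac G{\kappa A}+I_{z,t}\right),\qquad\mathbb E[I_{z,t}]=o\left(\frac G\kappa\right). \tag{14}
$$
This holds uniformly over the streams and the node positions, with the expectation taken over the offsets.

*Step 6: Rates.* Fix the offsets and use independent Gaussian codebooks over successive multicarrier symbols. Each stream then sees a memoryless channel whose additive disturbance is uncorrelated with its Gaussian input. The mutual information of such a channel is at least $\log(1+\mathrm{SINR})$ [18]. Random coding achieves these rates for all streams at once.

For part (a), take $G\sim\kappa^{1+\epsilon/2}$. The function $v\mapsto\log(1+1/v)$ is convex and decreasing. By (14), the rate of each stream averaged over the offsets is therefore at least
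$$
\log\left(1+(1-o(1))\frac{\kappa A}G\right)=(1-o(1))\frac{\kappa A}G .
$$
Some fixed choice of offsets attains at least the average sum rate. Multiplying by the stream density $(1-o(1))G$ proves (a).

For part (b), take $G\sim(1-\eta)\kappa A/\theta$ with $\eta\in(0,1)$ fixed. Then $\mathbb E[I_{z,t}]=o(1)$. By (14) and Markov's inequality, each stream has SINR at least $\theta$ with probability $1-o(1)$. Fixing the offsets as before and letting $\eta\to0$ sufficiently slowly proves (b). ∎
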